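# On the Size of Linear Relaxations of the Minimum Chordal Completion Polytope

Claude

*Autonomous unpublished manuscript*

**Abstract.** The minimum chordal completion problem asks for the fewest edges whose addition makes a graph chordal. Bergman, Cardonha, Cire, and Raghunathan gave four families of facets for cycles, together with a rule that lifts any cycle facet with nonnegative coefficients. They showed that two of the families, including the one that defines their model, are NP-hard to separate. We show that all four families are nevertheless implied by one linear program of polynomial size. We then consider all inequalities that the lifting rule can produce. For graphs on $n$ vertices, the smallest relaxation implying all of them has worst-case size $n^{\Theta(\log n)}$. The upper bound is an explicit construction. The lower bound is unconditional, and it holds even if facets with 0/1 coefficients need only be satisfied within a factor $n^{c}$, for some constant $c>0$. We also characterize when a lifted cycle facet is a facet for the whole graph.

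**Key words:** chordal completion; facets; separation; extended formulations

## 1. Introduction

A graph is *chordal* if it has no induced cycle on four or more vertices. In the *minimum chordal completion problem* (MCCP), also called minimum fill-in, we must make a graph $G=(V,E)$ chordal by adding as few edges as possible. The problem arises in sparse Gaussian elimination (Rose et al. 1976) and is NP-hard (Yannakakis 1981). Heggernes (2006) surveys its theory and applications.

The integer programming models of Feremans et al. (2002) and Yüceoğlu (2015) use elimination orderings. Extending work of Bergman and Raghunathan (2015), Bergman et al. (2019) studied a model in the edge variables alone. They found four families of facets for cycles, (I1)–(I4), and lifted cycle facets to subgraphs of cycles and to longer cycles. They proved that separating (I1) and (I4) is NP-complete, and so turned to heuristic separation. This left open whether a bound as strong as the linear relaxation of their model can be computed efficiently.

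A class that is hard to separate may still be implied by a small system with additional variables. Systems of quasi-polynomial size are known for clique inequalities (Yannakakis 1991) and, approximately, for knapsack cover inequalities (Bazzi et al. 2016). We know of no earlier upper or lower bound of this kind for the MCCP.

**Our Contributions.** Our main result, Theorem 2, gives the worst-case size of a linear relaxation that implies each of three nested classes of inequalities, where $n=|V|$.

| Inequalities to be implied | Size |
|---|---|
| (I1)–(I4), in lifted form | $O(n^7)$ |
| All lifted nonnegative inequalities of cycles of length at most $k$, for $k_0\le k\le n$ | $n^{\Theta(\log k)}$ |
| All inequalities of cycles, with coefficients of either sign | $2^{\Omega(n)}$ |

Here $k_0$ is an absolute constant. The first row answers the question above. The second shows that polynomial size cannot be reached for all nonnegative cycle facets, and determines the exponent up to a constant factor. In addition, Theorem 1 extends the lifting theorems of Bergman et al. to a necessary and sufficient condition in an arbitrary graph.

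**Organization of the Paper.** We fix notation in §2 and define the inequalities in §3. In §4 we construct the facets used for the lower bound, and in §5 we lift facets to general graphs. The main theorem and its consequences for separation are in §6. The longer proofs are in the supplement.

## 2. Notation and Terminology

Graphs are simple, $uv$ denotes the pair $\{u,v\}$, $[m]=\{1,\dots,m\}$, and logarithms have base 2. A *fill edge* is a pair of vertices not in $E$. A *chordal completion* of $G$ is a chordal graph on $V$ that contains $G$. We identify it with its incidence vector $x$, so that $x_e=1$ for $e\in E$, and write $x(B)=\sum_{f\in B}x_f$.

Let $X(G)$ be the set of chordal completions and let $P(G)=\operatorname{conv}X(G)$. This polytope is full-dimensional in the fill-edge variables, because a complete graph with at most one edge removed is chordal. A completion is *tight* for an inequality if it satisfies it with equality.

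We view a sequence $C=(v_0,\dots,v_{\ell-1})$ of distinct vertices as a convex polygon, with indices modulo $\ell$. Its *sides* $v_iv_{i+1}$ form $\operatorname{ext}(C)$, and the other pairs of its vertices, the *chords*, form $\operatorname{int}(C)$. The sides need not be edges of $G$. A *triangulation* is a set of $\ell-3$ pairwise noncrossing chords. We write $P(C)$ for the polytope of the cycle graph with edge set $\operatorname{ext}(C)$.

A vertex is *simplicial* if its neighbors form a clique, and *universal* if it is adjacent to all other vertices. We use the following standard facts.

- **(F1)** Chordality is preserved by taking induced subgraphs, adding a simplicial or universal vertex, and gluing two chordal graphs along a clique.
- **(F2)** Minimal separators of a chordal graph are cliques, and a noncomplete chordal graph has two nonadjacent simplicial vertices (Dirac 1961). Hence there is a *perfect elimination ordering*, in which the later neighbors of each vertex form a clique, that ends with any prescribed edge.
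- **(F3)** A triangulation, together with the sides, is a chordal completion of the cycle graph. Conversely, every chordal completion of the cycle graph contains a triangulation through any prescribed one of its chords. (Split along the chord and use induction.)
- **(F4)** A chordal graph on $n$ vertices is the intersection graph of subtrees of a tree with at most $n$ nodes (Gavril 1974).

## 3. Cycle Inequalities for the MCCP

For a sequence $C$ of length $\ell\ge4$, put
$$\delta_C(x)=\sum_{e\in\operatorname{ext}(C)}(1-x_e).$$
Given weights $a\ge0$ on $\operatorname{int}(C)$, let $\tau(a)$ be the least weight of a triangulation. We call
$$ax\ \ge\ \tau(a)\,\bigl(1-\delta_C(x)\bigr)\tag{CI}$$
a *cycle inequality*. It is valid for $X(G)$: if all sides are present, apply (F3), and otherwise the right-hand side is nonpositive.

This class contains every inequality produced by the lifting results of Bergman et al. (2019, Theorems 3 and 4). In lifted form, their four families are the cycle inequalities $x(B)\ge b\,(1-\delta_C(x))$ with the following data.

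| Family | $B$ | $b$ |
|---|---|---|
| (I1) | $\operatorname{int}(C)$ | $\ell-3$ |
| (I2) | $v_{j-1}v_{j+1}$ and all chords at $v_j$ | $1$ |
| (I3), $\ell\ge5$ | all chords $v_{i-1}v_{i+1}$ | $2$ |
| (I4), $\ell\ge5$ | $\operatorname{int}(C)\setminus\{v_{j-1}v_{j+1},\,v_jv_i\}$, for a chord $v_jv_i$ | $\ell-4$ |

A *relaxation* of $P(G)$ is a polyhedron $Q\supseteq P(G)$, given as the projection of a linear system that may use additional variables. Its *size* is the number of inequalities in the system. It *implies* an inequality if every point of $Q$ satisfies that inequality. Our upper bounds also apply to the numbers of variables and equations.

## 4. Further Facets for Cycle Graphs

A *blocker* is a set $B$ of chords that meets every triangulation; see Keller and Stein (2018). By (F3), $x(B)\ge1$ is then valid for $P(C)$. If it defines a facet, we call $B$ a *facet blocker*. We give a basic facet blocker and an operation that generates more. Validity is proved here, and the facet property in §A.1.

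**Proposition 1.** *Let $r,r'$ be nonconsecutive vertices of $C$, and let $A,A'$ be the two arcs that remain when they are deleted. Then $\{rr'\}\cup\{uu':u\in A,\ u'\in A'\}$ is a facet blocker.*

*Proof of validity.* A triangulation contains either $rr'$ or a chord crossing it. ∎

**Proposition 2.** *Let $B$ be a facet blocker of $C=(v_0,\dots,v_{\ell-1})$. For $1\le i\le\ell-3$, let $t_i$ be the least number of elements of $B$ in a triangulation of $(v_i,\dots,v_{\ell-1})$, counting also the closing edge $v_iv_{\ell-1}$. Let $t_{\ell-2}=0$. Then*
$$B'=B\cup\{v_{\ell-1}q\}\cup\{pv_i:1\le i\le \ell-2,\ t_i=0\}$$
*is a facet blocker of $C'=(v_0,\dots,v_{\ell-1},p,q)$.*

*Proof of validity.* In a triangulation of $C'$, consider the third vertex of the triangle on the side $v_{\ell-1}p$. If it is $q$, then $v_{\ell-1}q$ is used. If it is $v_0$, the triangulation contains a triangulation of $C$ and so meets $B$. If it is $v_i$ with $1\le i\le\ell-2$, then either $t_i=0$ and $pv_i\in B'$ is used, or $t_i\ge1$ and an element of $B$ is used. ∎

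**Example 1.** For a 4-cycle, Proposition 1 gives $B=\{v_0v_2,v_1v_3\}$. Here $t_1=1$ and $t_2=0$. With $p=v_4$ and $q=v_5$, Proposition 2 gives the facet $x_{v_0v_2}+x_{v_1v_3}+x_{v_2v_4}+x_{v_3v_5}\ge1$ of the 6-cycle, which is not among (I1)–(I4).

## 5. Lifting to General Graphs

Whether a lifted cycle facet is a facet of $P(G)$ can be decided by examining two outside vertices at a time. The proofs for this section are in §A.2.

**Theorem 1.** *Let $G=(V,E)$ be a graph, and let $C$ be a sequence with vertex set $W$ and $\operatorname{int}(C)\cap E=\emptyset$. Let $ax\ge b$ define a facet of $P(C)$, with $a\ge0$ and $b>0$. Then*
$$ax\ge b\,(1-\delta_C(x))$$
*defines a facet of $P(G)$ if and only if, for every fill edge $uu'$ disjoint from $W$, the graph $G[W\cup\{u,u'\}]$ has a tight chordal completion that omits $uu'$. This condition holds whenever each vertex outside $W$ has at most one neighbor in $W$.*

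For $b>0$, this contains Theorem 3 of Bergman et al., where $W=V$, and their Theorem 4, where $G$ is a longer cycle. For (I1), the condition has a simple form.

**Corollary 1.** *Let $C$ be a chordless cycle of $G$ with vertex set $W$, $|W|\ge4$. Its inequality (I1) defines a facet of $P(G)$ if and only if every two nonadjacent vertices $u,u'\notin W$ can be separated in $G[W\cup\{u,u'\}]$ by deleting at most three vertices of $W$.*

**Example 2.** In the octahedron, the two vertices outside a chordless 4-cycle are nonadjacent and are joined to all four of its vertices. So (I1) does not define a facet there.

## 6. Linear Relaxations for the MCCP

### 6.1. Size of the relaxations

**Theorem 2.** *There are constants $c>0$ and $k_0$ for which the following hold.*

**a.** *For every graph on $n$ vertices, a relaxation of size $O(n^7)$ that implies all inequalities (I1)–(I4) can be constructed in polynomial time. Size $O(n^5)$ suffices for (I1)–(I3).*

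**b.** *For every graph on $n$ vertices and every $k$ with $4\le k\le n$, a relaxation of size $n^{O(\log k)}$ that implies all cycle inequalities with $|C|\le k$ can be constructed in time $n^{O(\log k)}$.*

**c.** *For all $k_0\le k\le n$, there is a connected graph $G$ on $n$ vertices with the following property. Every relaxation of size at most $n^{c\log k}$ contains a point $x$ with*
$$x(B)<k^{-c}$$
*for some blocker $B$ of a chordless cycle of $G$ of length at most $k$, where $x(B)\ge1$ defines a facet of $P(G)$.*

**d.** *If $G$ is a cycle on $n\ge6$ vertices, every relaxation equal to $P(G)$ has size at least $1.5^{\lfloor n/2\rfloor-2}-1$.*

We describe the ideas here and give the proofs in §A.3.

For (a), we orient the edges by an elimination ordering. In the oriented variables, (I1) is a sum of shortest-path constraints.

For (b), we represent a completion by subtrees of a fixed tree. Inside it we choose a triangulation of $C$ in which each chord is determined by $O(\log k)$ nodes of the tree. Consistency conditions on that many nodes then suffice to derive every cycle inequality.

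For (c), Propositions 1 and 2 yield a facet whose slack is not a sum of nonnegative functions of $o(\log k)$ variables. A theorem of Kothari et al. (2017) converts this into a size bound. Part (d) is a short reduction from unique disjointness.

### 6.2. Consequences for separation

**Corollary 2.** *Given $G$ and a rational point $x$, one can in polynomial time either certify that $x$ satisfies all of (I1)–(I4), or find an inequality that is valid for $P(G)$ and violated by $x$. One can also compute in polynomial time a lower bound for the MCCP at least as strong as the linear programming bound from (I1)–(I4). Both statements hold for the class of all cycle inequalities with an additional factor $n^{O(\log n)}$ in the running time.*

*Proof.* Test by linear programming whether $x$ lies in the relaxation of Theorem 2(a) or 2(b). If it does not, a Farkas certificate gives a violated inequality that is valid for the relaxation, and hence for $P(G)$. For the bound, optimize over the relaxation. ∎

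The inequality found need not belong to (I1)–(I4), so there is no conflict with the hardness of separating those families.

## 7. Conclusion

The four families of Bergman et al. can be enforced with polynomial size. Enforcing all nonnegative cycle inequalities takes size $n^{\Theta(\log n)}$, and below that threshold some 0/1 objective supported on a single chordless cycle has integrality gap $n^{\Omega(1)}$.

The lower bound concerns size. It leaves open whether an algorithm of another kind can perform the tasks of Corollary 2 for all cycle inequalities in polynomial time. We have not tested the relaxations computationally.

---

# Supplement: Proofs

In each facet proof, $\mu x=\mu_0$ denotes an equation in the fill-edge variables that all tight completions satisfy. By full dimensionality, it suffices to show that $(\mu,\mu_0)$ is a multiple of the given inequality.

## A.1. Proofs for Section 4

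**Facet proof of Proposition 1.** Let $B$ be the blocker, and let $H$ be the union of the complete graphs on $A\cup\{r,r'\}$ and $A'\cup\{r,r'\}$. For every chord $f\notin B$, both $H$ and $H-f$ are tight, and they are chordal by (F1). Hence $\mu_f=0$.

Each $f\in B$ is the only element of $B$ in some completion. For $f=rr'$, take $H$. For $f=uu'$, take the triangulation formed by $uu'$, the chords from $u$ to $A\cup\{r,r'\}$, and the chords from $u'$ to $A'\cup\{r,r'\}$. Hence $\mu_f=\mu_0$ for all $f\in B$. ∎

**Facet proof of Proposition 2.** The facet $x(B)=1$ of $P(C)$ lies in no hyperplane $x_f=0$. By (F3), every chord of $C$ therefore belongs to a tight triangulation, so $t_i\in\{0,1\}$. Also $t_1=1$, because $B$ is a blocker.

Let $f$ be a chord of a triangulation $\Delta$, and let $f'$ be the other diagonal of the quadrilateral formed by the two triangles on $f$. Replacing $f$ by $f'$ is a *flip*. By (F1), $\Delta+f'$ is also chordal. If $\Delta$ is tight and $f,f'\notin B'$, then $\Delta$, $\Delta+f'$, and $\Delta+f'-f$ are all tight, so $\mu_f=\mu_{f'}=0$.

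For $1\le i\le\ell-2$, let $\Delta_i$ consist of a triangulation of $(v_i,\dots,v_{\ell-1})$ attaining $t_i$, its closing edge, and the chords $pv_i,qv_1,\dots,qv_i$. This triangulation of $C'$ is tight.

In $\Delta_1$, flip $qv_1$ to $pv_0$, and then flip $pv_1$ to $v_0v_{\ell-1}$. None of these four chords is in $B'$, so their coefficients vanish. Adding $v_0v_{\ell-1}$ and $pv_0$ to a tight completion of $C$ gives a tight completion of $C'$. Since $B$ is a facet blocker, it follows that $\mu_f=\mu_0$ on $B$ and $\mu_f=0$ on $\operatorname{int}(C)\setminus B$.

Next we show that $\mu_{qv_i}=0$ for $2\le i\le\ell-2$.

- If $t_{i-1}=1$, flip $qv_i$ to $pv_{i-1}\notin B'$ in $\Delta_i$.
- If $t_{i-1}=0$, take a triangulation of $(v_{i-1},\dots,v_{\ell-1})$ attaining this value, and let $v_{i-1}v_iv_j$ be its triangle on the side $v_{i-1}v_i$. Keep its edges among $v_{i-1},\dots,v_j$, and join $q$ to every $v_h$ with $h\le i-1$ or $h\ge j$. The resulting triangulation of $C'$ meets $B'$ only in $v_{\ell-1}q$. Flip $v_{i-1}v_j$ to $qv_i$.

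Finally, the triangulation consisting of all chords at $q$ gives $\mu_{v_{\ell-1}q}=\mu_0$, and $\Delta_i$ gives $\mu_{pv_i}=(1-t_i)\mu_0$. Thus $\mu$ is $\mu_0$ times the incidence vector of $B'$. ∎

## A.2. Proofs for Section 5

**Proof of Theorem 1.** Suppose the condition fails for $uu'$. By (F1), all tight points then satisfy $x_{uu'}=1$. This equation is not a multiple of the inequality, so the inequality does not define a facet.

Now suppose the condition holds. We extend a chordal completion of an induced subgraph of $G$ to a completion of $G$ by making all remaining vertices universal.

*Fill edges $uv$ with $u\notin W$ and $v\in W$.* Since $b>0$, some tight completion of the cycle graph contains the chord joining the two neighbors of $v$ on $C$. Delete all chords at $v$. Then $v$ is simplicial and the graph is still chordal. It is still tight, because $a\ge0$ and $ax\ge b$ is valid. In its extension to $G$, the vertex $v$ is simplicial both with and without the edge $uv$. Both graphs are tight chordal completions, so $\mu_{uv}=0$.

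*Fill edges $uu'$ disjoint from $W$.* Let $H$ be the completion given by the condition. The extensions of $H$ and of $H[W]$ are tight. They differ only in $uu'$ and in fill edges of the previous type. So $\mu_{uu'}=0$.

*Fill edges inside $W$.* This step is the argument of Bergman et al. for their Theorem 3. Let $F=\operatorname{ext}(C)\setminus E$. The tight completions containing all sides show that, for some $\lambda$, we have $\mu=\lambda a$ on $\operatorname{int}(C)$ and $\mu(F)+\lambda b=\mu_0$. For $f\in F$, the path $\operatorname{ext}(C)-f$ is a tight completion of $G[W]$, so $\mu(F)-\mu_f=\mu_0$. Hence $\mu_f=-\lambda b$ and $\mu_0=\lambda b(1-|F|)$, as required.

For the last assertion, take a tight completion of the cycle graph and attach $u$ and $u'$ by their edges in $G$. Each has degree at most one, so the result is chordal. ∎

**Proof of Corollary 1.** Suppose a tight completion $H$ of $G[W\cup\{u,u'\}]$ omits $uu'$. By (F3), $H[W]$ is a triangulated polygon, so its cliques have at most three vertices. By (F2), a minimal $u$–$u'$ separator of $H$ is such a clique.

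Conversely, let $S\subseteq W$ separate $u$ from $u'$, and enlarge it so that $|S|=3$. Take a triangulation of $C$ in which $S$ is a triangle. It has no edge between different components of $C-S$. Join $u$ to $S$ and to those components that contain a neighbor of $u$ in $G$. Join $u'$ to $S$ and to the other components. The result consists of two chordal graphs glued along $S$, so it is a tight completion that omits $uu'$. Now apply Theorem 1. ∎

## A.3. Proofs for Section 6

### Proof of Theorem 2(a)

All sets in this proof lie in the box defined by $0\le x\le1$ and $x_e=1$ for $e\in E$. We use two standard constructions.

- Suppose a digraph has nonnegative arc lengths that are affine in the variables. The requirement that all paths between two given nodes have at least a given length can be written with node potentials, using one inequality per arc and one more (see Martin 1991). Closed walks through a node are handled by splitting that node.
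- The convex hull of a constant number of polytopes in the box, each with a formulation of size $O(n^3)$, has a formulation of size $O(n^3)$ (Balas 1979).

The relaxation is the intersection of the constraints below.

*Family (I1).* For a pair $st$, let $R_{st}$ be the set of $x$ with $x_{st}=1$ for which there is a vector $y\ge0$, indexed by ordered pairs, such that $y_{uw}+y_{wu}\le x_{uw}$ for all pairs and
$$\sum_{w\in V(\Gamma)\setminus\{u\}}y_{uw}+\sum_{e\in E(\Gamma)}(1-x_e)\ \ge\ 1.\tag{1}$$
Here $u$ ranges over $V\setminus\{s,t\}$, and $\Gamma$ ranges over the paths from $u$ to $s$ or to $t$ in the complete graph on $V$. For fixed $u$ these are shortest-path constraints, so $R_{st}$ has a formulation of size $O(n^3)$.

**Claim 1.** *Every $x\in X(G)$ with $x_{st}=1$ lies in $R_{st}$.*

Take a perfect elimination ordering that ends with $s,t$. Put $y_{uw}=x_{uw}$ if $u$ precedes $w$, and $y_{uw}=0$ otherwise. If an edge of $\Gamma$ is absent, then (1) holds.

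Otherwise, let $w$ be the first vertex on $\Gamma$ that comes later than $u$ in the ordering. As in Rose et al. (1976), take a shortest $u$–$w$ path in the completion whose inner vertices all precede $u$. If it had inner vertices, the two path neighbors of the earliest one would be adjacent, giving a shorter such path. So $uw$ is an edge and $y_{uw}=1$. This proves the claim.

**Claim 2.** *Every $x\in R_{st}$ satisfies (I1) for every sequence $C$ that has $st$ as a side.*

Write $\ell=|C|$ and $\delta=\delta_C(x)$. Each of the $\ell-2$ vertices $u\ne s,t$ of $C$ splits the path $\operatorname{ext}(C)-st$ into a path to $s$ and a path to $t$. Adding (1) for these two paths gives
$$\sum_{w\in V(C)\setminus\{u\}}y_{uw}+\delta\ge2.$$
Sum over $u$ and use $y_{uw}+y_{wu}\le x_{uw}$. The sides other than $st$ have total value $\ell-1-\delta$, so
$$x(\operatorname{int}(C))+(\ell-1-\delta)+(\ell-2)\delta\ \ge\ 2(\ell-2).$$
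This is $x(\operatorname{int}(C))\ge(\ell-3)(1-\delta)$, which proves the claim. For $\ell=3$ the inequality is trivial.

For every pair $st$, we impose
$$x\in\operatorname{conv}\bigl(R_{st}\cup\{x:x_{st}=0\}\bigr).$$
This is valid by Claim 1. Both sets satisfy (I1) for sequences with side $st$, the second because $\delta_C\ge1$ there. The total size is $O(n^5)$.

*Family (I4).* For all distinct vertices $r,s,s',t$, we require $x$ to lie in the convex hull of the four sets
$$R_{ss'},\qquad R_{rt},\qquad R_{rs}\cap\{x:x_{ss'}=x_{rt}=0\},\qquad \{x:x_{rs}=0\}.$$
By Claim 1, these sets cover $X(G)$. The total size is $O(n^7)$.

Consider (I4) with $r=v_j$, $s=v_{j-1}$, $s'=v_{j+1}$, and $t=v_i$. We check it on each set, adapting the validity proof of Bergman et al.

- On $R_{ss'}$, apply Claim 2 to the sequence $C-r$. It has length $\ell-1$, and $\delta_{C-r}\le\delta_C$.
- On $R_{rt}$, add the inequalities of Claim 2 for the two polygons into which $rt$ cuts $C$. Their lengths sum to $\ell+2$, and each has $\delta\le\delta_C$. Their chord sets are disjoint and avoid $ss'$ and $rt$.
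- On the third set, the left-hand side of (I4) equals $x(\operatorname{int}(C))$. This is at least $\max\{0,(\ell-3)(1-\delta_C)\}\ge(\ell-4)(1-\delta_C)$.
- On the fourth set, $\delta_C\ge1$.

For the remaining two families we use the shortest-path models of Bergman et al. (2019, Theorem 5).

*Family (I2).* For distinct $r,s,s'$ and every $s$–$s'$ path $\Gamma$ in the complete graph on $V\setminus\{r\}$, we require
$$x_{ss'}+(1-x_{rs})+(1-x_{rs'})+\sum_{w\in V(\Gamma)\setminus\{s,s'\}}x_{rw}+\sum_{e\in E(\Gamma)}(1-x_e)\ge1.$$
This is trivial when $\Gamma$ is a single edge, and the other cases are exactly the inequalities (I2). The size is $O(n^5)$.

*Family (I3).* Form a digraph on the ordered pairs of distinct vertices. For distinct $u,v,w$, it has an arc $(u,v)\to(v,w)$ of length $x_{uw}+(1-x_{uv})+(1-x_{vw})$. We require every nonempty closed walk to have length at least 2. This implies (I3) and has size $O(n^5)$.

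To check validity, let $x\in X(G)$. If the walk visits a pair with $x_{uv}=0$, the arcs entering and leaving that pair each have length at least 1. Otherwise the walk traces a closed walk in the completion. By (F1) and (F2), the graph induced by its vertices has two simplicial vertices. A passage through either of them uses an arc of length 1. ∎

### Proof of Theorem 2(b)

For nodes $\pi,\pi'$ of a tree $U$, let $U[\pi,\pi']$ be the path between them. The *median* of three nodes is the node common to the three paths joining them in pairs.

**Lemma 1.** *Let $U$ be a tree and let $\ell\ge3$. There are sets $S_0,\dots,S_{\ell-1}\subseteq\mathbb Z_\ell$, with $i,i+1\in S_i$ and $|S_i|\le3+\lceil\log\ell\rceil$, for which the following holds. To each tuple $\pi=(\pi_i)_{i\in\mathbb Z_\ell}$ of nodes one can assign a triangulation $\Delta(\pi)$ of the polygon $(0,\dots,\ell-1)$ such that*

1. *if $ij\in\Delta(\pi)$, then $U[\pi_i,\pi_{i+1}]$ meets $U[\pi_j,\pi_{j+1}]$;*
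2. *whether $ij\in\Delta(\pi)$ depends only on the nodes $\pi_h$ with $h\in S_i\cup S_j$.*

*Proof.* A *block* is a nonempty interval $I=[s,t)$ of $\{0,\dots,\ell-1\}$. Its path is $U_I=U[\pi_s,\pi_t]$, ordered by $\preceq$ from $\pi_s$ to $\pi_t$. Start from a partition into three blocks. Bisect blocks one at a time, as evenly as possible, until all are singletons. These choices are made independently of $\pi$.

At each stage, the blocks are the corners of a polygon. We maintain a triangulation of this polygon and mark each triangle with a node of $U$. Outside the side that joins a block $[s,t)$ to the preceding block, we place an extra cell marked $\pi_s$. Thus every side or chord separates two marked cells.

At a corner $I=[s,t)$, list the incident edges as $e_0,\dots,e_\kappa$, from the side to the preceding block to the side to the next block. Let
$$c_0=\pi_s,\ c_1,\ \dots,\ c_\kappa,\ c_{\kappa+1}=\pi_t$$
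be the marks of the cells at $I$, so that $e_j$ lies between $c_j$ and $c_{j+1}$. We maintain the following invariant at every corner:

$$c_0,\dots,c_{\kappa+1}\ \text{ lie on }U_I,\ \text{ and }\ c_0\preceq\dots\preceq c_{\kappa+1}.$$

It holds initially if the single triangle is marked with the median of the three outer marks.

Suppose $I$ is split into $I'=[s,h)$ and $I''=[h,t)$. Let $c^*\in U_I$ be the median of $\pi_s,\pi_h,\pi_t$, and let $j^*$ be the least $j\ge0$ with $c^*\preceq c_{j+1}$. Then $c_{j^*}\preceq c^*\preceq c_{j^*+1}$. Attach $e_j$ to $I'$ if $j\le j^*$, and to $I''$ if $j\ge j^*$. The two copies of $e_{j^*}$ and the new side $I'I''$ bound a new triangle, which we mark $c^*$. All old cells keep their marks.

The marks at $I'$ are now $c_0,\dots,c_{j^*},c^*,\pi_h$. Those at $I''$ are $\pi_h,c^*,c_{j^*+1},\dots,c_{\kappa+1}$. Both lists satisfy the invariant, because $c^*$ is the median. At the other end of $e_{j^*}$, the mark $c^*$ is inserted between two consecutive marks, and it lies on the path joining them. So the invariant is preserved everywhere.

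In the final triangulation, each chord borders a triangle whose mark lies on the paths of both ends of the chord. This proves property 1.

For property 2, define the *record* of two blocks to state whether they are joined and, if so, which mark lies on each side of the edge. Splitting $I$ does not change the records that do not involve $I$. The record of $I'I''$ is determined by $\pi_s,\pi_h,\pi_t$.

Let $J$ be another block. If $IJ$ is not an edge, then neither is $I'J$ or $I''J$. If $IJ=e_j$, the invariant gives
$$j\ge j^*\iff c^*\preceq c_{j+1},\qquad\qquad j\le j^*\iff j=0\ \text{ or }\ c_j\prec c^*.$$
The case $j=0$ means that $J$ is the preceding block, which does not depend on $\pi$. Hence the records of $I'J$ and $I''J$ are determined by the record of $IJ$ and by $\pi_s,\pi_h,\pi_t$.

For each initial block $I$, let $S(I)$ consist of the three initial endpoints. At a split, put $S(I')=S(I'')=S(I)\cup\{h\}$. By induction, $S(I)$ contains the endpoints of $I$, and the record of $IJ$ depends only on the nodes indexed by $S(I)\cup S(J)$. Each singleton arises after at most $\lceil\log\ell\rceil$ bisections, so we may take $S_i=S([i,i+1))$. ∎

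*The relaxation.* Gawrychowski and Łopuszański (2017) give an explicit recursive construction of a tree $U$ with $O(n^{2.318})$ nodes that contains a subdivision of every tree with at most $n$ nodes. Each such tree is then a contraction of $U$. Taking preimages of the subtrees in (F4), every chordal graph on $V$ is an intersection graph of subtrees of this one tree $U$.

A *labeling* assigns to each ordered pair $(u,v)$ of distinct vertices a label, consisting of a node $\pi(u,v)$ of $U$ and a bit $\xi(u,v)$. Put $d=3(3+\lceil\log k\rceil)$. A real function of the labeling is *local* if it depends on the labels of at most $d$ pairs.

In the manner of Sherali and Adams (1990), let $Q$ be the set of $x$, with $x_e=1$ on $E$, for which there is a linear functional $L$ on the span of the local functions such that
$$L(1)=1,\qquad L(f)\ge0\ \text{ for every local } f\ge0,\qquad L(\xi(u,v))=x_{uv},\tag{2}$$
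and
$$L\Bigl(\xi(v,w)\,\xi(v',w')\,\mathbf 1\bigl\{U[\pi(u,v),\pi(v,w)]\text{ meets }U[\pi(u',v'),\pi(v',w')]\bigr\}\Bigr)\le x_{vv'}.\tag{3}$$
Constraint (3) is imposed whenever $v\ne v'$, $u,w\ne v$, and $u',w'\ne v'$.

This is an explicit system of size $n^{O(d)}$. Indeed, fix one label. The indicators of the partial labelings of at most $d$ pairs that avoid this label form a basis of the span, and we take the values of $L$ on this basis as variables. It suffices to impose nonnegativity on the indicators of all partial labelings of at most $d$ pairs.

To see that $P(G)\subseteq Q$, represent $x\in X(G)$ by subtrees $T_v$ of $U$. Put $\xi(u,v)=x_{uv}$. Choose $\pi(u,v)$ in $T_v$, and in $T_u\cap T_v$ if $x_{uv}=1$. Let $L$ be evaluation at this labeling. If $\xi(v,w)=1$, then $U[\pi(u,v),\pi(v,w)]\subseteq T_v$, so (3) holds.

*Derivation of (CI).* Fix $x\in Q$, a sequence $C=(v_0,\dots,v_{\ell-1})$ with $\ell\le k$, and weights $a\ge0$. Write $\tau=\tau(a)$ and $a_{ij}=a_{v_iv_j}$, with weight 0 on the sides.

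Put $t_{i,i+1}=0$. For $0\le i$ and $i+2\le j\le\ell-1$, let
$$t_{ij}=\min\bigl\{\tau,\ a_{ij}+\text{least weight of a triangulation of }(v_i,\dots,v_j)\bigr\}.$$
The usual recursion for polygon triangulations (Klincsek 1980), truncated at $\tau$, gives
$$0\le t_{ij}\le\tau,\qquad t_{0,\ell-1}=\tau,\qquad t_{ij}\le a_{ij}+t_{ih}+t_{hj}\quad(i<h<j).\tag{4}$$

We now define some functions of the labeling. Put $\pi_i=\pi(v_{i-1},v_i)$ and $g_i=\xi(v_i,v_{i+1})$. Let $Z_{ij}$ indicate that $ij$ is a side or belongs to the triangulation $\Delta(\pi)$ of Lemma 1. For $i<h<j$, the product $Y_{ihj}=Z_{ih}Z_{hj}Z_{ij}$ indicates that $ihj$ is a triangle of $\Delta(\pi)$. Let
$$\rho_{ihj}=g_ig_j(a_{ij}-t_{ij})+g_ig_ht_{ih}+g_hg_jt_{hj}+\tau(1-g_h).$$

We have $\rho_{ihj}\ge0$. This is clear if $g_ig_j=0$. If $g_ig_j=1$, it follows from $t_{ij}\le\tau$ when $g_h=0$, and from the last inequality in (4) when $g_h=1$. The bit $g_i$ belongs to the same label as $\pi_{i+1}$, so Lemma 1 shows that $Y_{ihj}\rho_{ihj}$ is local.

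Call $ij$ the *long* edge of a triangle $i<h<j$, and call the other two edges *short*. In any triangulation:

- each chord is long in one triangle and short in one triangle;
- the side joining $0$ and $\ell-1$ is long in one triangle, and the other sides are short and have $t=0$;
- each $h$ with $1\le h\le\ell-2$ is the middle vertex of exactly one triangle.

Therefore, for every labeling,
$$\sum_{i<h<j}Y_{ihj}\,\rho_{ihj}=\sum_{i<j}a_{ij}\,g_ig_jZ_{ij}-\tau g_0g_{\ell-1}-\tau\sum_{h=1}^{\ell-2}(1-g_h).$$

Apply $L$ to this identity. The left-hand side becomes nonnegative by (2). By Lemma 1, the function
$$g_ig_j\Bigl(\mathbf 1\bigl\{U[\pi_i,\pi_{i+1}]\text{ meets }U[\pi_j,\pi_{j+1}]\bigr\}-Z_{ij}\Bigr)$$
is local and nonnegative, so (3) gives $L(g_ig_jZ_{ij})\le x_{v_iv_j}$. Also, $L\bigl((1-g_0)(1-g_{\ell-1})\bigr)\ge0$ gives $L(g_0g_{\ell-1})\ge L(g_0)+L(g_{\ell-1})-1$. Combining these,
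$$ax\ \ge\ \tau\Bigl(1-\sum_{h=0}^{\ell-1}\bigl(1-L(g_h)\bigr)\Bigr)=\tau\,\bigl(1-\delta_C(x)\bigr).\qquad∎$$

### Proof of Theorem 2(c)

We use two known results. The first is the factorization argument of Yannakakis (1991). If a relaxation of size $R$ implies the inequalities $a^ix\ge b_i$, and $x^j\in X(G)$, then the matrix $(a^ix^j-b_i)_{i,j}$ has nonnegative rank at most $R+1$.

For the second, let $f:\{0,1\}^\nu\to\mathbb R_{\ge0}$. Write $\deg f$ for its degree as a multilinear polynomial. Write $\deg_+f$ for the least $d$ such that $f$ is a nonnegative combination of conjunctions of at most $d$ literals.

**Theorem 3 (Kothari et al. 2017).** *There are constants $c_1,c_2>0$ and functions $g_b:[2^b]\times[2^b]\to\{0,1\}$ with the following property. If $f:\{0,1\}^\nu\to\mathbb R_{\ge0}$ has mean 1 and $b\ge c_2\log\nu$, then the matrix*
$$\Bigl(f\bigl(g_b(\alpha_1,\beta_1),\dots,g_b(\alpha_\nu,\beta_\nu)\bigr)\Bigr)_{\alpha,\beta\in[2^b]^\nu}$$
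*has nonnegative rank at least $2^{c_1b\,(\deg_+(f+1/\nu)-8\deg f)}$.*

As in Göös et al. (2016), our hard function counts witnesses, at least one of which always exists. Extend $z\in\{0,1\}^{2m}$ by $z_0=0$ and $z_{2m+1}=1$. Call $i\in[2m+1]$ a *jump* if $z_{i-1}\ne z_i$. Let $\operatorname{ev}(z)$ and $\operatorname{od}(z)$ be the numbers of even and odd jumps, and put
$$\Phi(z,z')=\operatorname{ev}(z)+\operatorname{ev}(z')+\operatorname{od}(z)\operatorname{od}(z').$$
Every word has a jump, so $\Phi\ge1$. Also $\deg\Phi\le4$.

**Lemma 2.** *For $0<\varepsilon\le1$, we have $\deg_+(\Phi-\varepsilon)\ge\log(\varepsilon m/2)$.*

*Proof.* Write $\Phi-\varepsilon=\sum_D\lambda_DD$, where $\lambda_D\ge0$ and each $D$ is a conjunction of at most $d$ literals. Let $\theta^i$ be the word whose only jump is $i$. For even $i$, the words $\theta^i$ and $\theta^{i+1}$ differ only in coordinate $i$.

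For even $i$ and $j$, let $\mathcal D_{ij}$ be the set of conjunctions that accept $(\theta^i,\theta^j)$ and involve both $z_i$ and $z'_j$. Any other conjunction that accepts this point also accepts $(\theta^{i+1},\theta^j)$ or $(\theta^i,\theta^{j+1})$. The values of $\Phi$ at these three points are 2, 1, and 1. Hence
$$\sum_{D\in\mathcal D_{ij}}\lambda_D\ \ge\ (2-\varepsilon)-2(1-\varepsilon)=\varepsilon.$$
For $D\in\mathcal D_{ij}$, the index $i$ is the first coordinate of $z$ that $D$ requires to be 1, and likewise for $j$ and $z'$. So the $m^2$ sets $\mathcal D_{ij}$ are disjoint.

Choose $z$ and $z'$ independently and uniformly among the words with no odd jump. Such a word has $z_1=0$ and $z_{2m}=1$, and the values $z_{2h}=z_{2h+1}$ for $1\le h<m$ are independent fair bits. Each $D\in\mathcal D_{ij}$ accepts a point of the support, so it accepts with probability at least $2^{-d}$. On the support, $\Phi\le2m$. Taking expectations gives $\varepsilon m^22^{-d}\le2m$. ∎

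*The graph.* Let $N=2^b$. The graph $G$ has two identical halves, which share only two vertices $r$ and $r'$. Each half has layers $0,\dots,2m+1$. Layer $0$ is $\{r\}$, layer $2m+1$ is $\{r'\}$, and each inner layer consists of $N$ *branch vertices*.

Within each half, join every $u$ in layer $i-1$ to every $w$ in layer $i$ by a *link* with new inner vertices. The link is a path $u,q,w$ if $i$ is odd, and a path $u,p,q,w$ if $i$ is even. We call the link odd or even accordingly, and call $q$ its *head*. The graph has at most $14mN^2$ vertices. We attach leaves to $r$ to bring the number to $n$.

*The facets.* A choice $\alpha$ of one branch vertex in each of the $4m$ inner layers determines a chordless cycle $C_\alpha$ of length $10m+4$ through $r$ and $r'$.

Temporarily replace each even link of $C_\alpha$ by the edge $uw$, and take the blocker of Proposition 1 for $r,r'$. Then restore the even links one at a time by Proposition 2, with $(v_{\ell-1},v_0)=(u,w)$. This gives a facet blocker $B_\alpha$ of $C_\alpha$, consisting of

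- the chord $rr'$;
- all chords joining a branch vertex or odd-link head of one half to a branch vertex or odd-link head of the other;
- for each even link $u,p,q,w$, the chord $uq$ and some chords at $p$ other than $pw$.

Every vertex outside $C_\alpha$ has at most one neighbor on $C_\alpha$. By Theorem 1, $x(B_\alpha)\ge1$ defines a facet of $P(G)$.

*The completions.* Color the branch vertices arbitrarily with 0 and 1. Give $r$ color 0 and $r'$ color 1. A link is *crossing* if its ends have different colors. Build a graph $H$ as follows.

1. Make the heads of all crossing links a clique. Join each of $r$ and $r'$ to this clique.
2. Add the branch vertices one at a time. Join each to the crossing heads of its half, to the one of $r,r'$ that has its color, and to the earlier branch vertices of the same half and color.
3. For a crossing even link, add $p$ adjacent to $u$ and $q$.
4. For a noncrossing odd link, add $q$ adjacent to $u$ and $w$.
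5. For a noncrossing even link, add $p$ adjacent to $u$ and $w$, and then $q$ adjacent to $p$ and $w$.
6. Add the leaves.

Every vertex is simplicial when it is added, and every edge of $G$ is present. So $H$ is a chordal completion of $G$.

We count the edges of $H$ in $B_\alpha$. The edge $rr'$ is absent. Edges between the halves join crossing heads, and such a chord of $C_\alpha$ lies in $B_\alpha$ exactly when both links are odd. For an even link, $uq$ is present exactly when the link is crossing, and the only possible chord at $p$ is $pw$. Consequently,
$$x^H(B_\alpha)=\Phi(z,z'),\tag{5}$$
where $x^H$ is the incidence vector of $H$, and $z,z'$ list the colors of the branch vertices of $C_\alpha$ in the two halves.

*The parameters.* Let $\gamma=\min\{1/4,\ 1/(12c_2)\}$, and put
$$m=\lfloor k^\gamma\rfloor,\qquad \nu=m^3,\qquad \varepsilon=m^{-1/2},\qquad b=\lfloor\tfrac13\log n\rfloor.$$
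If $k_0$ is large enough, then $10m+4\le k$, $14mN^2\le n$, $4m\le\nu$, and $b\ge c_2\log\nu$.

Regard $\Phi$ as a function of $\nu$ variables, of which only the first $4m$ matter. Let $M$ be the mean of $\Phi-\varepsilon$, and let $f=(\Phi-\varepsilon)/M$. For large $m$ we have $0<M\le2m^2$, so $M/\nu\le\varepsilon/2$. Thus $f+1/\nu$ is a positive multiple of $\Phi-\varepsilon'$ for some $\varepsilon'\in[\varepsilon/2,\varepsilon]$. Fixing the unused variables and applying Lemma 2 gives
$$\deg_+(f+1/\nu)\ \ge\ \tfrac12\log m-2.$$

For $\alpha\in[N]^\nu$, use the first $4m$ coordinates to choose $C_\alpha$. For $\beta\in[N]^\nu$, give vertex $j$ of the $i$th inner layer the color $g_b(j,\beta_i)$, and let $x^\beta$ be the resulting completion. By (5), the matrix $\bigl(x^\beta(B_\alpha)-\varepsilon\bigr)_{\alpha,\beta}$ is $M$ times the matrix in Theorem 3.

Hence any relaxation of size $R$ that implies $x(B_\alpha)\ge\varepsilon$ for all $\alpha$ satisfies
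$$R+1\ \ge\ 2^{c_1b\,(\frac12\log m-34)}=n^{\Omega(\log k)}.$$
Since $\varepsilon\le k^{-\gamma/3}$ for large $k$, the assertion follows for a sufficiently small constant $c$. ∎

### Proof of Theorem 2(d)

We follow the method of Fiorini et al. (2015). Choose an independent set $\{r,r'\}\cup A$ of the cycle, with $|A|=\lfloor n/2\rfloor-2$. For $S\subseteq A$, consider
$$1+|S|\,x_{rr'}+\sum_{uv\subseteq S}x_{uv}\ \ge\ \sum_{u\in S}(x_{ru}+x_{r'u}-1).\tag{6}$$
This holds on $X(G)$ when $x_{rr'}=1$. When $x_{rr'}=0$, the common neighbors of $r$ and $r'$ in $S$ form a clique, of size $s$ say. The right-hand side is then at most $s\le1+\binom s2$. So (6) is valid.

For $Z\subseteq A$, make $Z$ a clique, join $r$ to $Z$, join $r'$ to all of $A$, and make every vertex outside $\{r,r'\}\cup A$ universal. By (F1), this is a chordal completion. Its slack in (6) is $1+\binom s2-s$, where $s=|S\cap Z|$.

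The slack is positive when $S\cap Z=\emptyset$ and zero when $|S\cap Z|=1$. Kaibel and Weltge (2015) show that at least $1.5^{|A|}$ rectangles are needed to cover the disjoint pairs while avoiding the pairs with exactly one common element. So the slack matrix has nonnegative rank at least $1.5^{|A|}$, and the factorization argument gives the bound. ∎
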